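\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PDS}{\mathcal{P}}
\newcommand{\TSM}{\mathcal{M}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\rg}{\mathsf{rg}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\drift}{\mathsf{drift}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\opX}{\mathsf{X}}
\newcommand{\opU}{\mathbin{\mathsf{U}}}
\newcommand{\opG}{\mathsf{G}}
\newcommand{\opF}{\mathsf{F}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\hctl}{\textsc{HyperCTL*}}
\newcommand{\hltl}{\textsc{HyperLTL}}
\newcommand{\shctl}{\textsc{sHCTL*}}
\newcommand{\kexp}{$k$-\textsf{EXPTIME}}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Stack-Aware Hyperproperties under Partial Observation of the Stack Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
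\titlerunning{Hyperproperties under Partial Observation of the Stack Height}
\institute{}
\maketitle

\begin{abstract}
Model checking \hctl{} is undecidable for recursive programs. Bajwa, Zhang, Chadha and Viswanathan recovered decidability by relating only executions whose call stacks have equal height at all times. We determine how far this hypothesis can be weakened. Let an attacker see $o(h)$ when the stack height is $h$, where $o$ is an \emph{arbitrary} function, and relate the executions that look the same to the attacker. Model checking is then decidable if and only if the heights of related executions stay within a constant of each other, and an infinite word recording the possible differences has a decidable monadic theory. If this word is ultimately periodic, as it is for an attacker who counts memory pages, the complexity is the same as for exact heights. Every decidable case remains decidable for a stronger logic with unrestricted path quantifiers. If the differences are unbounded, one fixed sentence with two existential path quantifiers is already undecidable.
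\end{abstract}

\section{Introduction}

A hyperproperty~\cite{CS} constrains several executions of a program at once. Many information-flow guarantees are of this kind, and the logics \hltl{} and \hctl{}~\cite{CFK} express them by quantifying over executions. Both logics can be model checked on finite-state systems. On pushdown systems, the standard model of recursive programs, two existential quantifiers already lead to undecidability~\cite{PT}.

Bajwa et al.~\cite{BZCV} found a way around this. Their stack-aware logic \shctl{} relates only executions that push and pop at the same moments or, equivalently, have equal stack heights at all times. Their main theorem decides it in $k$-fold exponential time for sentences of formula complexity $2k-1$, and they prove a matching lower bound. The restriction is exactly right for an attacker who sees the stack height. An attacker may well see less, for instance only which memory pages are touched~\cite{XCP}. We ask how much of the stack height has to be visible for model checking to be decidable.

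\parhead{Our contributions.}
An \emph{observer} is any function $o$ on the natural numbers. The logic $o$-\hctl{} has the syntax of \shctl{}, but it relates executions whose heights have the same image under $o$ at all times. The identity gives \shctl{}, and a constant function gives unrestricted \hctl{}. The \emph{drift} of $o$ is the supremum of the height differences that can build up without being noticed. The \emph{profile} of $o$ is the infinite word that lists, for each height, the differences possible there. We settle decidability for every observer (Theorem~\ref{thm:main}).
\begin{enumerate}
\item Model checking $o$-\hctl{} is decidable if and only if the drift is finite and the profile has a decidable monadic second-order (MSO) theory.
\item If the drift is finite and the profile is ultimately periodic, the problem is \kexp-complete at formula complexity $2k-1$. The complexity result of~\cite{BZCV} is the case of drift~$0$.
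\item Whenever $o$-\hctl{} is decidable, so is chain logic with a predicate for indistinguishability. Its quantifiers range over all executions, and it contains \textsc{CTL*}. Even for the identity observer, it is strictly more expressive than \shctl{}.
\item One fixed sentence of the form $E\,\exists\pi.\exists\pi'.\psi$, with $\psi$ quantifier-free, is undecidable for all observers of infinite drift.
\end{enumerate}
The last item is the hardest, because nothing is assumed about $o$, not even computability. Large drift can arise slowly, with both stacks moving back and forth, and need not visibly provide two independent stacks. We prove that it always yields arbitrarily long \emph{staircases}, along which one stack is consumed while the other is built (Lemma~\ref{lem:stair}).

\parhead{Related work.}
The closest work is~\cite{BZCV}, whose complexity bounds we use as a black box. Gutsfeld et al.~\cite{GMO} decide an asynchronous linear-time logic on pushdown systems, using modalities that require well-aligned call--return behaviour. Winter and Zimmermann~\cite{WZ}, and Kuske, Winter and Zimmermann~\cite{KWZ}, check finite-state systems against quantified visibly pushdown specifications. They locate the border of decidability in terms of the quantifier block that controls the stack. Opacity of pushdown systems is undecidable in general~\cite{KH}. We know of no earlier classification by what is observed of the stack height.

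Several of our tools are borrowed. Absorbing a bounded lag in a finite buffer is a standard device; see~\cite{FS} for transducers and~\cite{Silva} for products of pushdown automata. Thomas~\cite{Thomas} decided chain logic with an equal-level predicate on regular trees; see also~\cite{STW}. Our encoding of runs as binary trees is in the style of~\cite{AM,Kartzow}, and the halving of distances in Appendix~\ref{app:chain} is familiar from Ehrenfeucht--Fra\"iss\'e games. The lower bound uses the mountain climbing theorem~\cite{Homma,Whittaker}. Pairs of walks that read the same word are studied, for other purposes, by Pratt-Hartmann~\cite{PH}.

\section{Motivation}

\parhead{Attackers with a coarse view.}
Noninference requires that every execution can be matched by one that has dummy secret inputs and looks the same to the attacker. As in~\cite{BZCV}, it is written
\[
A\,\forall\pi.\exists\pi'.\ \opG\,\mathsf{dummy}_{\pi'}\wedge
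\opG\textstyle\bigwedge_{a\in \mathsf{Low}}(a_\pi\leftrightarrow a_{\pi'}).
\]
In $o$-\hctl{}, this sentence expresses noninference exactly for an attacker who sees the propositions in $\mathsf{Low}$ and the value of $o$. In \shctl{} it can raise false alarms. Suppose that a program, starting from the empty stack, either calls a helper and returns or takes two internal steps, depending on a secret. It violates the \shctl{} sentence, although it reveals nothing to an attacker who cannot tell height $0$ from height $1$.

\begin{example}
Let $o(h)=\lfloor h/B\rfloor$, the page number for pages of size $B$. The drift is $B-1$ and the profile is periodic. The same holds if the page number is seen only modulo some $m\ge3$, since its three possible changes in a step remain distinguishable. These observers are no harder to handle than the identity.
\end{example}

\begin{example}
A nondecreasing observer has finite drift exactly when its level sets have bounded size. Hence $\lfloor\log(h+1)\rfloor$, $\lfloor h^{0.99}\rfloor$ and $\min(h,B)$ all lead to undecidability. So does every observer with at most two values. Indeed, if $o(a)\ne o(a+1)$, then one stack can grow forever from height $a$ while the other imitates it within $\{a,a+1\}$.
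\end{example}

\begin{example}
For $Z\subseteq\N$, let $o$ identify $2h$ with $2h+1$ when $h\in Z$, and identify nothing else. The drift is at most $1$, and model checking is decidable exactly when the MSO theory of $(\N,<,Z)$ is. So the condition on the profile cannot be dropped.
\end{example}

\parhead{Executions with different observations.}
Once an \shctl{} formula has fixed a stack access pattern, it cannot refer to any other. Consider a system that takes an internal step and then either calls into a sink labelled $a$ or moves internally to a sink labelled $b$. Consider also the variant that commits to this choice in its first step. Both have one execution for each of the same two patterns, with the same labels, so they satisfy the same \shctl{} sentences. Yet the \textsc{CTL} formula $\mathsf{EX}(\mathsf{EX}\,a\wedge\mathsf{EX}\,b)$ separates them.

Chain logic removes this limitation. It also states directly that any two executions with the same low inputs are indistinguishable at all times, which is observational determinism for our attacker.

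\section{Observer-aware Hyper Computation Tree Logic}

\parhead{Walks.}
A \emph{walk} is a nonempty finite or infinite sequence $u=u_0u_1\cdots$ over $\N$ with $|u_{t+1}-u_t|\le1$. We write $u[s,t]$ for $u_s\cdots u_t$, and $\rg(u)$ for the set of values of $u$. All intervals are intervals of integers. Functions are applied to sequences letter by letter.

\subsection{Pushdown Systems and Observers}

A \emph{pushdown system} $\PDS$ has finitely many control states, labelled by sets of propositions, and a finite stack alphabet. Each transition pushes one symbol, pops one specified symbol, or is \emph{internal} and leaves the stack alone. A \emph{run} is a finite or infinite sequence $\sigma(0)\sigma(1)\cdots$ of configurations that follows the transitions, starting from the initial state and the empty stack. An \emph{execution} is an infinite run. The stack heights of a run $\sigma$ form a walk $\hgt(\sigma)$ from $0$.

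An \emph{observer} is a function $o$ from $\N$ to any set. It is a fixed parameter of our decision problems, not part of the input.

\begin{definition}[Twins, drift and profile]
A \emph{twin} is a pair $(p,q)$ of walks of equal length with $o(p)=o(q)$. A pair of heights is \emph{confusable} if some twin leads from $(0,0)$ to it. The set of confusable pairs is $C_o$, and
\[
\drift(o)=\sup\{|h-h'| : (h,h')\in C_o\}.
\]
A \emph{band} is a relation $R\subseteq\N^2$ on which $|h-h'|$ is bounded. Its \emph{profile} is the infinite word over a finite alphabet given by $\alpha_R(h)=\{e:(h,h+e)\in R\}$. If $\drift(o)$ is finite, the profile of $o$ is $\alpha_o=\alpha_{C_o}$.
\end{definition}

Twins can be reversed, concatenated and swapped. Every walk along the \emph{diagonal} $\{(h,h):h\in\N\}$ is a twin. If one pair of a twin is confusable, then all its pairs are. Two walks $p,q$ from $0$ of equal length satisfy $o(p)=o(q)$ if and only if $(p_t,q_t)\in C_o$ for all $t$.

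\subsection{Syntax and Semantics}

The syntax is that of \shctl{}:
\[
\theta::=E\psi\mid\neg\theta\mid\theta\vee\theta,\qquad
\psi::=a_\pi\mid\neg\psi\mid\psi\vee\psi\mid\opX\psi\mid\psi\opU\psi\mid\exists\pi.\psi .
\]
We use the usual abbreviations, including $A\psi=\neg E\neg\psi$. We consider only sentences, and temporal operators must lie in the scope of a path quantifier. The fragment $o$-\hltl{} consists of the sentences formed by $E$ or $A$, a sequence of path quantifiers, and a quantifier-free formula.

We recall the \emph{formula complexity} of~\cite{BZCV}. Atoms have complexity $0$, and every operator first takes the maximum over its arguments. Then $\exists$ and $E$ round up to an odd number, while $\opU$ and the negation of a formula $\psi$ round up to an even number. Every sentence has odd complexity.

A formula $\psi$ is evaluated at a time $t$, relative to an observation sequence $\omega$ and an assignment $\Pi$ of executions to variables. The atom $a_\pi$ holds if $a$ labels the configuration of $\Pi(\pi)$ at time $t$. The Boolean and temporal operators have their standard meaning. The formula $\exists\pi.\psi$ holds if $\psi$ holds at time $t$ under $\Pi[\pi\mapsto\sigma]$ for some execution $\sigma$ such that
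\begin{itemize}
\item $o(\hgt(\sigma))=\omega$, and
\item $\sigma$ agrees at times $0,\dots,t$ with the most recently bound execution, if there is one.
\end{itemize}
Finally, $\PDS\models_o E\psi$ if there is an execution $\sigma_0$ such that $\psi$ holds at time $0$ for $\omega=o(\hgt(\sigma_0))$ and the empty assignment.

Equal heights mean equal stack access patterns, so $\models_\id$ is the semantics of \shctl{}. We use Theorems 3 and 4 of~\cite{BZCV} in the following form, where hardness for the whole class follows by padding.

\begin{theorem}[\cite{BZCV}]\label{thm:old}
Let $k\ge1$. Deciding $\PDS\models_\id\theta$ for sentences of complexity $2k-1$ is in \kexp. It is \kexp-hard already for $\id$-\hltl{} sentences that begin with $E$.
\end{theorem}

\subsection{Chain Logic}

The \emph{computation tree} of $\PDS$ has the finite runs as nodes. It carries the prefix order $\le$, and each node is labelled like its last configuration. For $R\subseteq\N^2$, write $x\sim_R y$ if $x$ and $y$ have the same length and $(\hgt(x)_t,\hgt(y)_t)\in R$ for all $t$. Thus $x\sim_{C_o}y$ says that $o$ cannot tell $x$ from $y$. \emph{Chain logic} is first-order logic over this tree, extended by quantification over sets that are linearly ordered by $\le$.

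\begin{proposition}\label{prop:embed}
Sentences of $o$-\hctl{} and of \textsc{CTL*} translate effectively into equivalent sentences of chain logic with $\sim_{C_o}$.
\end{proposition}
\begin{proof}
Executions correspond to the nonempty prefix-closed chains without a maximum. Let $E$ choose such a chain $Y_0$, and represent the current time by a node $z\in Y_0$. Path variables range over the executions $Y$ all of whose nodes are $\sim_{C_o}$-related to nodes of $Y_0$. The current node of $Y$ is the unique $x\in Y$ with $x\sim_{C_o}z$. Two executions agree up to the current time if their current nodes are equal. Each clause of the semantics is now a formula of chain logic. For \textsc{CTL*}, quantify over all executions through the current node. \qed
\end{proof}

\section{A Decision Procedure}

Executions that stay close to a common \emph{reference walk} can be re-encoded so that their stacks follow that walk exactly. Both of our upper bounds start from this observation.

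\begin{lemma}\label{lem:buffer}
Given $\PDS$ and $d\in\N$, one can construct a pushdown system $\PDS^d$, in polynomial time for fixed $d$, with the following properties.
\begin{enumerate}
\item Its runs correspond bijectively to the pairs $\langle\sigma,r\rangle$, where $\sigma$ is a run of $\PDS$ and $r$ is a walk from $0$ of the same length with $|\hgt(\sigma)_t-r_t|\le d$ for all $t$.
\item The run $\langle\sigma,r\rangle$ has heights $r$. Its configuration at time $t$ determines, and is determined by, $\sigma(t)$ and $r_t$.
\item Its control state at time $t$ has the label of $\sigma(t)$ and records the \emph{offset} $\hgt(\sigma)_t-r_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Place $d$ copies of a new symbol under the stack of $\PDS$. The system $\PDS^d$ keeps the bottom $r_t$ symbols of this padded stack on its own stack. It keeps the remaining $\hgt(\sigma)_t+d-r_t\in[0,2d]$ symbols in a buffer in its control state, together with the control state of $\PDS$.

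A transition combines a transition of $\PDS$ with a step of $r$. First, if $r$ decreases, a symbol is popped and placed at the bottom of the buffer. Next, the transition of $\PDS$ is applied to the top of the buffer. Last, if $r$ increases, the bottom symbol of the buffer is removed and pushed. The transition is present if these actions are possible and leave at most $2d$ symbols in the buffer.

No legal step fails for want of a buffered symbol. If $r$ decreases, the first action supplies one. Otherwise a shortage would mean a new offset below $-d$. The three properties follow by induction on time. \qed
\end{proof}

\begin{theorem}\label{thm:periodic}
Let $o$ have finite drift and an ultimately periodic profile. From $\PDS$ one can compute in polynomial time a pushdown system $\PDS'$ such that, for every sentence $\theta$, we have $\PDS\models_o\theta$ if and only if $\PDS'\models_\id\theta$.
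\end{theorem}
\begin{proof}
Let $d=\drift(o)$. A fixed deterministic finite automaton computes $\alpha_o(h)$ from $h$ in unary. Extend $\PDS^d$ so that it knows the state of this automaton for its current height $r_t$, by saving the state at each push and restoring it at each pop. Obtain $\PDS'$ by deleting the control states whose offset is not in $\alpha_o(r_t)$.

The executions of $\PDS'$ are the $\langle\sigma,r\rangle$ with $(r_t,\hgt(\sigma)_t)\in C_o$ for all $t$, that is, with $o(r)=o(\hgt(\sigma))$. For fixed $r$, the map $\sigma\mapsto\langle\sigma,r\rangle$ is therefore a bijection from the executions of $\PDS$ with observation $o(r)$ to the executions of $\PDS'$ with heights $r$. It preserves labels, and it preserves and reflects agreement up to any time. By induction on $\psi$, it preserves the truth of $\psi$.

The observation sequences of $\PDS$ are exactly the sequences $o(r)$ with $r$ the height walk of an execution of $\PDS'$, since one may take $r=\hgt(\sigma)$. So $E\psi$ has the same truth value in both systems. \qed
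\end{proof}

The next theorem needs no periodicity. It also allows several observers in one formula, as well as non-transitive relations such as $|h-h'|\le d$.

\begin{theorem}\label{thm:chain}
Let $R_1,\dots,R_m$ be bands such that the word $\beta$ with $\beta(h)=(\alpha_{R_1}(h),\dots,\alpha_{R_m}(h))$ has a decidable MSO theory. Then model checking chain logic with $\sim_{R_1},\dots,\sim_{R_m}$ on computation trees of pushdown systems is decidable.
\end{theorem}
\begin{proof}[Sketch]
We encode runs of $\PDS^D$ as labelled subsets of the binary tree, so that runs with equal reference walks occupy the same nodes. No single reference walk serves all runs. Instead, each newly quantified run borrows the reference walk of the earlier run to which it stays close for the longest time. Halving the meaning of ``close'' at each quantifier keeps these choices consistent. This gives a translation into MSO logic over the binary tree labelled according to $\beta$. Appendix~\ref{app:chain} contains the full proof. \qed
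\end{proof}

\section{Lower Bounds}

We now show that both hypotheses, on the drift and on the profile, are necessary. The following notion supplies two stacks that can exchange their contents.

\begin{definition}[Staircase]
An \emph{$N$-staircase} is a twin $(p[0,t_N],q[0,t_N])$ of confusable pairs, with times $0=t_0\le t_1\le\dots\le t_N$, such that $\min p[t_{i-1},t_i]$ is strictly decreasing in $i$ and $\min q[t_{i-1},t_i]$ is strictly increasing in $i$. The intervals $[t_{i-1},t_i]$ are its \emph{blocks}.
\end{definition}

\begin{lemma}\label{lem:stair}
An observer has infinite drift if and only if it has an $N$-staircase for every $N$.
\end{lemma}
\begin{proof}[Sketch]
Suppose that staircases have bounded length. Ramsey's theorem and mountain climbing show that neither walk of a twin can travel far while the other stays in a short interval. It follows that a large drift can only be reached through many steps that set a new low and a new high simultaneously. Reading twins backwards from such steps and passing to a limit gives an infinite twin in which one walk stays below its starting point and the other stays above its own. We obtain long staircases from this twin, either by cutting it into blocks or by recombining it with other twins. Appendix~\ref{app:stair} contains the full proof. \qed
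\end{proof}

\begin{theorem}\label{thm:undec}
There is a sentence $\theta_0=E\,\exists\pi.\exists\pi'.\psi$, with $\psi$ quantifier-free, such that $\{\PDS:\PDS\models_o\theta_0\}$ is undecidable for every observer $o$ of infinite drift.
\end{theorem}
\begin{proof}
Fix a Turing machine $M$ with one semi-infinite tape and an undecidable halting problem. For an input $w$, we first define a nondeterministic two-stack machine $\TSM_w$, each of whose transitions pushes or pops one symbol on one stack.

The machine begins by \emph{loading} the initial configuration of $M$ onto stack~2, padded with any number of blanks and enclosed in end markers. It then moves this word from one stack to the other, again and again. During each such sweep it guesses the successor configuration letter by letter, checks the guess in its finite control, and blocks if the head would reach an end marker. It accepts when it pops a symbol carrying a halting state. Only the loading transitions depend on $w$. If $M$ does not halt on $w$, then $\TSM_w$ has no accepting computation. If $M$ halts, then for some $n$ there is an accepting computation whose operations form a prefix of
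\begin{equation}\label{eq:sweep}
\push_2^{\,n}\,\bigl[(\pop_2\,\push_1)^n(\pop_1\,\push_2)^n\bigr]^\omega .
\end{equation}

The system $\PDS_w$ starts with an internal step into one of two components, labelled $\mathsf{one}$ and $\mathsf{two}$. Component $i$ stores a control state of $\TSM_w$, starting with the initial one. At each step it either idles or \emph{announces} a transition out of the stored state and moves to its target. If the announced transition acts on stack $i$, the component performs this operation on its own stack. In all other steps it may move internally, push a new symbol $\#$, or pop $\#$. States are labelled with the announcement just made, if any, and all loading transitions share one label. The set $\Lambda$ of these labels does not depend on $w$. The label $\mathsf{acc}$ marks acceptance. Put
\[
\theta_0=E\,\exists\pi.\exists\pi'.\ \opX(\mathsf{one}_\pi\wedge\mathsf{two}_{\pi'})\wedge\opF\,\mathsf{acc}_\pi\wedge
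\opG\textstyle\bigwedge_{a\in\Lambda}(a_\pi\leftrightarrow a_{\pi'}).
\]

Suppose that $\PDS_w\models_o\theta_0$. The announcements of $\pi'$ form a path to acceptance in the control graph of $\TSM_w$. Its operations on stack~2 are executable, because deleting the symbols $\#$ from the stack of $\pi'$ gives stack~2. Its operations on stack~1 are not loading operations, so they are exactly those announced by $\pi$, and they are executable for the same reason. Hence $M$ halts on $w$.

Conversely, suppose that $M$ halts on $w$, and take $n$ as in~\eqref{eq:sweep}. Lemma~\ref{lem:stair} gives a $(2n+2)$-staircase $(p,q)$. Let $1\le i\le n$. Block $2i$ contains a step $s_i$ at which $p$ falls below all its earlier values. Block $2i+1$ contains a step $s'_i$ at which $q$ rises from a value to which it never returns, namely the last departure from its minimum in that block. These steps occur in the order $s_1,s'_1,\dots,s_n,s'_n$.

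After the first internal step, let the heights of $(\pi,\pi')$ follow a twin from $(0,0)$ to the start of the staircase, and then traverse the staircase forwards, backwards, forwards, and so on. Schedule the accepting computation as follows.
\begin{itemize}
\item In the first traversal, the steps $s'_1,\dots,s'_n$ perform the loading.
\item In each backward traversal, the reversed steps $s'_n,s_n,\dots,s'_1,s_1$ perform $(\pop_2\,\push_1)^n$.
\item In each later forward traversal, $s_1,s'_1,\dots,s_n,s'_n$ perform $(\pop_1\,\push_2)^n$.
\end{itemize}
All other steps idle. Once the computation accepts, both heights stay constant forever.

By the choice of $s'_i$, the push of $\pi'$ at $s'_i$ is matched by the pop at the next reversal of $s'_i$. By the choice of $s_i$, the push of $\pi$ at a reversal of $s_i$ is matched by the pop at the next occurrence of $s_i$. So in each component, operations of $\TSM_w$ are matched only with each other, and all other pushes and pops can use $\#$. This gives two executions with equal observations that witness $\theta_0$. \qed
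\end{proof}

\begin{theorem}\label{thm:mso}
If $o$ has finite drift, then the MSO theory of $\alpha_o$ reduces to model checking $o$-\hltl{}.
\end{theorem}

The proof, in Appendix~\ref{app:mso}, shows that confusability can be tested by short excursions, and uses one execution that performs all these tests at every height. We can now state the main result.

\begin{theorem}\label{thm:main}
For every observer $o$, the following are equivalent.
\begin{enumerate}
\item[(a)] The drift of $o$ is finite and $\alpha_o$ has a decidable MSO theory.
\item[(b)] Model checking chain logic with $\sim_{C_o}$ on pushdown systems is decidable.
\item[(c)] Model checking $o$-\hctl{} on pushdown systems is decidable.
\item[(d)] Model checking $o$-\hltl{} on pushdown systems is decidable.
\end{enumerate}
If the drift is finite and $\alpha_o$ is ultimately periodic, then for every $k\ge1$ the problems in (c) and (d) are \kexp-complete for sentences of complexity $2k-1$.
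\end{theorem}
\begin{proof}
Theorem~\ref{thm:chain} gives (a)$\Rightarrow$(b), Proposition~\ref{prop:embed} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is immediate. Theorems~\ref{thm:undec} and~\ref{thm:mso} give (d)$\Rightarrow$(a). The upper bound follows from Theorems~\ref{thm:periodic} and~\ref{thm:old}.

For hardness, take an instance $\PDS$ and $E\,Q_1\pi_1\cdots Q_r\pi_r.\psi$ of Theorem~\ref{thm:old}. Add propositions that record the kind of the last transition. A quantifier-free formula $\chi_i$ then says that $\pi_i$ has the same heights as a new variable $\pi_0$. Let $\psi'=\chi_1\star_1(\chi_2\star_2\cdots(\chi_r\star_r\psi))$, where $\star_i$ is $\wedge$ if $Q_i=\exists$ and is $\to$ otherwise. The sentence $E\,\exists\pi_0.Q_1\pi_1\cdots Q_r\pi_r.\psi'$ has the same complexity as the original. It holds under $\models_o$ exactly when the original holds under $\models_\id$, because equal heights imply equal observations. \qed
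\end{proof}

\section{Conclusions}

Equality of stack heights, the hypothesis of~\cite{BZCV}, can be weakened to equality of observations under any observer with finite drift and a decidable profile, and under no other function of the height. For ultimately periodic profiles this adds no exponential to the complexity. The classification does not cover attackers who see a function of the stack contents. We have also not determined the complexity of the alternation fragments of chain logic.

\appendix

\section{Proof of Theorem~\ref{thm:chain}}\label{app:chain}

Let $\mathcal B$ be the binary tree $\{0,1\}^*$ in which the node $u$ is labelled $\beta(|u|_0)$, where $|u|_0$ counts zeros. It is the unfolding of the graph on $\N$ with labels $\beta(h)$, a $0$-edge from $h$ to $h+1$, and a $1$-loop at $h$. This graph is definable in the word $\beta$. Unfolding a labelled graph from a definable vertex preserves decidability of the MSO theory~\cite{CW}. So the MSO theory of $\mathcal B$ is decidable, and we reduce to it.

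Put the given sentence in prenex form, with $n$ quantifiers. Let $d$ bound $|h-h'|$ on all the bands, and set
\[
d_j=2^{n-j}d\quad(1\le j\le n),\qquad D=d_1+\dots+d_n .
\]
The value of a node variable is a finite run. The value of a chain variable can be specified by a run together with a set of times, which selects the prefixes that belong to the chain.

\parhead{Encoding runs.}
Given a walk $r$ from $0$, assign an address to each time by $\ad_0=\varepsilon$ and
\[
\ad_{t+1}=
\begin{cases}
\ad_t\,0&\text{if }r_{t+1}=r_t+1,\\
\ad_t\,1&\text{if }r_{t+1}=r_t,\\
u\,1&\text{if }r_{t+1}=r_t-1\text{ and }\ad_t=u\,0\,1^k .
\end{cases}
\]
Three facts follow by induction on $t$. The addresses increase lexicographically, so they are distinct. We have $|\ad_t|_0=r_t$. The words $u$ such that $u0$ is a prefix of $\ad_t$ are the addresses of the pushes that are pending at time $t$.

The \emph{code} of a run $\langle\sigma,r\rangle$ of $\PDS^D$ is a partial labelling of $\{0,1\}^*$. It labels $\ad_t$ with the control state at time $t$ and with the transition taken at that time, if the run continues. A set of times is encoded by its set of addresses. A partial labelling is a code exactly when the following conditions hold.
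\begin{itemize}
\item The root carries the initial state.
\item Each transition leaves the state at its own node, and its next address exists and carries its target state.
\item A pop at $u01^k$ removes the symbol pushed by the transition at $u$.
\item The domain is the least set that contains $\varepsilon$ and is closed under next addresses.
\end{itemize}
These conditions are expressible in MSO logic.

\parhead{Choosing reference walks.}
Two runs of $\PDS$ are \emph{$c$-close up to $t$} if both are defined at time $t$ and their heights differ by at most $c$ at all times up to $t$. A sequence $\langle\sigma_1,r^1\rangle,\dots,\langle\sigma_j,r^j\rangle$ is \emph{coherent} if the following hold for all $i\le j$.
\begin{enumerate}
\item[(C1)] The walk $r^i$ stays within $d_1+\dots+d_i$ of $\hgt(\sigma_i)$.
\item[(C2)] If $i'<i$, and $\sigma_{i'}$ and $\sigma_i$ are $d_i$-close up to $t$, then $r^{i'}$ and $r^i$ agree up to $t$.
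\end{enumerate}

We claim that a coherent sequence of length $j-1<n$ can be extended by any run $\sigma_j$, with a suitable $r^j$. For $j=1$ take $r^1=\hgt(\sigma_1)$. Otherwise, for $i<j$, let $T_i\in\N\cup\{\infty\}$ be the supremum of the times up to which $\sigma_i$ and $\sigma_j$ are $d_j$-close. Choose $i$ with $T_i$ maximal. Let $r^j$ copy $r^i$ up to time $T_i$. Afterwards let it move one unit towards the new height of $\sigma_j$ at each step, staying put if it is already there.

Condition (C1) holds up to $T_i$ by the triangle inequality, and the distance does not grow later. For (C2), let $i'\ne i$ and $t\le T_{i'}$, so that $t\le T_i$. Then $\sigma_{i'}$ and $\sigma_i$ are $2d_j$-close up to $t$, and $2d_j=d_{j-1}\le d_{\max(i,i')}$. Hence $r^{i'}$, $r^i$ and $r^j$ agree up to $t$. This proves the claim.

Coherence is MSO-definable from the codes. Condition (C1) concerns only the offsets. For (C2), two codes use the same addresses as long as their reference walks agree. This common part is the closure of $\{\varepsilon\}$ under the next addresses on which they agree. A violation means that at the last address of the common part the codes take transitions of different kinds, although the heights differ by at most $d_i$ on the common part and after these two transitions. All these differences can be read from the offsets and the two transitions.

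\parhead{Translating the sentence.}
In a coherent sequence, all atomic formulas are MSO-definable. The label of a node of the computation tree is read at the last address of its code.

If a run $x$ is a prefix of a run $y$, they are $0$-close up to the end of $x$, so their reference walks agree that far. Therefore $x$ is a prefix of $y$ exactly when every address that carries a transition in the code of $x$ has the same label in the code of $y$. This defines $\le$ and equality. Membership in a chain additionally requires the last address of $x$ to be selected.

If $x\sim_{R_i}y$, the two runs are $d$-close throughout, so their reference walks are equal. Therefore $x\sim_{R_i}y$ holds exactly when the codes have the same domain and the same kinds of transitions, and at each address $u$ their offsets $e,e'$ satisfy $e'-e\in\alpha_{R_i}(|u|_0+e)$. For $e\ge0$, the letter $\beta(|u|_0+e)$ is found at $u0^e$. For $e<0$, it is found at the prefix of $u$ that precedes its $|e|$-th last zero.

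Now replace the $j$-th quantifier by a quantifier over the codes that extend the preceding ones coherently. For a node variable the code must be finite, and for a chain variable it comes with a subset of its domain. By the claim, every value of the variable remains available. Downward induction on $j$ shows that the resulting MSO sentence holds in $\mathcal B$ exactly when the given sentence holds in the computation tree. \qed

\section{Proof of Lemma~\ref{lem:stair}}\label{app:stair}

One direction is short. In an $N$-staircase, compare a time in the first block at which $q$ is minimal with a time in the last block at which $p$ is minimal. The value of $q-p$ is larger by at least $2(N-1)$ at the second time. Hence
\begin{equation}\label{eq:easy}
\text{an $N$-staircase implies }\drift(o)\ge N-1 .
\end{equation}

For the converse, we \emph{assume for the rest of this appendix that $o$ has no $N$-staircase}, for some fixed $N$, and show that its drift is finite. Twins are finite from now on.

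\subsection{Mountain Climbing}

A finite walk \emph{crosses} an interval if it stays in the interval, starts at one end, and finishes at the other. One-point intervals are allowed. For a walk $f$ whose values are times of $u$, write $u\circ f$ for the walk $u_{f_0}u_{f_1}\cdots$. The following is the discrete mountain climbing theorem, and it does not use our assumption.

\begin{lemma}\label{lem:climb}
Let $u[0,a]$ and $v[0,b]$ cross the same interval in the same direction. There are walks $f$ and $g$ of equal length, crossing $[0,a]$ and $[0,b]$ upwards, such that $u\circ f=v\circ g$.
\end{lemma}
\begin{proof}
By symmetry, suppose that $u$ and $v$ cross $[l,h]$ upwards. Set $u_{-1}=v_{-1}=l-1$ and $u_{a+1}=v_{b+1}=h+1$. Colour the cell $(s,t)$ of $[-1,a+1]\times[-1,b+1]$ black if $u_s=v_t$, and white otherwise. The chessboard theorem~\cite{KST} says that either a white path with horizontal and vertical steps joins the bottom and top rows, or a black path of king moves joins the left and right columns.

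The sign of $u_s-v_t$ is constant along such a white path. It is nonnegative in the bottom row and nonpositive in the top row, so there is a black path. Take one without repeated cells. The only black cells on the border are $(-1,-1)$ and $(a+1,b+1)$, and their only black neighbours are $(0,0)$ and $(a,b)$. Removing these two border cells leaves the required pair $(f,g)$. \qed
\end{proof}

\subsection{Bounds on Twins}

\begin{lemma}\label{lem:flat}
There is a nondecreasing function $\lambda$ such that every twin $(u,v)$ satisfies $|\rg(u)|\le\lambda(|\rg(v)|)$.
\end{lemma}
\begin{proof}
Let $\lambda(K)$ be the Ramsey number for colourings of pairs with $K^2$ colours and homogeneous sets of size $2N+2$. Suppose that $|\rg(v)|=K$ and $|\rg(u)|>\lambda(K)$. Passing to a part of the twin, reversed if necessary, assume that $u$ crosses $\rg(u)$ upwards.

For $i\in\rg(u)$, let $\tau_i$ be the last time at which $u=i$. These times increase with $i$, and $u>i$ after $\tau_i$. Colour a pair $i<i'$ by the interval $\rg(v[\tau_i+1,\tau_{i'}])$. There are $i_0<\dots<i_{2N+1}$ all of whose pairs have the same colour $J$.

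For $0\le a\le2N$, choose $s_a\in(\tau_{i_a},\tau_{i_{a+1}}]$ such that $v_{s_a}$ is $\min J$ for even $a$ and $\max J$ for odd $a$. For $a<2N$, the walk $v$ crosses $J$ on $A_a=[s_a,s_{a+1}]$. The minimum $\mu_a$ of $u$ on $A_a$ lies in $(i_a,i_{a+1}]$, since $A_a$ lies after $\tau_{i_a}$ and contains $\tau_{i_{a+1}}$. Thus $\mu_0<\dots<\mu_{2N-1}$.

For $0\le b<N$, apply Lemma~\ref{lem:climb} to $v$ on $A_{N-1-b}$, read backwards, and $v$ on $A_{N+b}$, read forwards. The directions agree because $N-b$ and $N+b$ have equal parity. We obtain walks of times $f,g$ with $v\circ f=v\circ g$. Then $(u\circ f,u\circ g)$ is a twin from $(u_{s_{N-b}},u_{s_{N+b}})$ to $(u_{s_{N-b-1}},u_{s_{N+b+1}})$, and its two minima are $\mu_{N-1-b}$ and $\mu_{N+b}$. The concatenation of these twins starts on the diagonal and is an $N$-staircase, contrary to our assumption. \qed
\end{proof}

A \emph{fork} is a twin $(p,q)$ with $p_0=q_0$ and $p_t<q_t$ for $t>0$. Its \emph{hull} at time $t$ is $I_t=[\min p[0,t],\max q[0,t]]$. A \emph{corner} is a time $t>0$ at which $I_t$ extends $I_{t-1}$ at both ends. At the $n$-th corner, $p_t$ and $q_t$ are the two ends of $I_t$, and $q_t-p_t\ge2n$.

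\emph{Sorting} a twin means replacing each pair by its minimum and its maximum, which gives a twin again. Every confusable pair is, up to order, the end of a fork. To see this, sort a twin leading to it from $(0,0)$, and discard everything before the last visit to the diagonal.

\begin{lemma}\label{lem:fork}
There is a nondecreasing function $\kappa$ such that the hull of a fork with at most $c$ corners has at most $\kappa(c)$ elements.
\end{lemma}
\begin{proof}
For finite intervals, write $J\preceq J'$ if some twin $(u,v)$ has $\rg(u)\supseteq J$ and $\rg(v)\subseteq J'$. This relation is reflexive, and by Lemma~\ref{lem:flat} it implies $|J|\le\lambda(|J'|)$.

It is also transitive. Let $(u,v)$ witness $J\preceq J'$, and let $(v',w)$ witness $J'\preceq J''$. Move back and forth along $(u,v)$, starting at a minimum of $v$, visiting every time, and finishing at a maximum of $v$. We may thus assume that $v$ crosses $\rg(v)$ upwards. Some part of $v'$, possibly reversed, does the same. Lemma~\ref{lem:climb} gives $f,g$ with $v\circ f=v'\circ g$, and $(u\circ f,w\circ g)$ witnesses $J\preceq J''$.

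Next, $I_t\preceq I_{t-1}$ whenever $t>0$ is not a corner. This is clear if the hull does not grow. Suppose that it grows only at the top, so that $p[0,t]$ stays in $I_{t-1}$. Follow the diagonal from $\min I_{t-1}$ to $p_0$, and then follow $(q[0,t],p[0,t])$. The first walk covers $I_t$, and the second stays in $I_{t-1}$. Growth only at the bottom is symmetric.

So, as long as no corner occurs, a hull of size $K$ grows to size at most $\lambda(K)$. A corner adds two elements. We can take $\kappa(0)=\lambda(1)$ and $\kappa(c+1)=\lambda(\kappa(c)+2)$. \qed
\end{proof}

\subsection{Passing to a Limit}

Suppose, for a contradiction, that the drift is infinite. By Lemma~\ref{lem:fork}, for every $n$ there is a fork with at least $n$ corners. Let $(m_n,M_n)$ be its pair at the $n$-th corner. Read the fork backwards from there to the diagonal, and erase loops. The result is a twin of confusable pairs of the form
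\[
(m_n+y^n,\ M_n-x^n),
\]
where $x^n$ and $y^n$ are walks in $\N$ from $0$. It repeats no pair, and it has at least $n$ steps because $M_n-m_n\ge2n$.

By a diagonal argument, pass to a subsequence along which two things stabilize. First, for each $t$, the pair $(x^n_t,y^n_t)$ is eventually constant, with value $(x_t,y_t)$. Second, for all $a,b\in\N$, the truth value of $o(m_n+a)=o(m_n+b)$ is eventually constant. Write $a\equiv b$ if it is eventually true.

We use the terms \emph{$\equiv$-twin} and \emph{$\equiv$-fork} when the equivalence $\equiv$ replaces equality of observations. A finite $\equiv$-twin, shifted by $m_n$, is a twin for all large $n$. The infinite walks $x$ and $y$ therefore have the following properties.
\begin{enumerate}
\item[(L1)] The pairs $(x_t,y_t)$ are distinct, and $x_s=x_t$ implies $y_s\equiv y_t$.
\item[(L2)] If one of $x,y$ takes at most $K$ values on an interval of times, the other takes at most $\lambda(K)$ values there. With (L1), this shows that both are unbounded.
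\item[(L3)] An $\equiv$-fork that starts at $(a,a)$ with $a\le j$ has all its values below $j+\kappa(j)$. Indeed, its values are nonnegative, so it has at most $j$ corners.
\end{enumerate}

We shall construct finite walks $x',y'$ of equal length with three properties.
\begin{enumerate}
\item[(S1)] The pair $(x'_0,y'_0)$ is one of the pairs $(x_t,y_t)$.
\item[(S2)] For each $k$ there is a $t$ with $x'_k=x_t$ and $y'_k\equiv y_t$.
\item[(S3)] The walks split into $N$ consecutive blocks along which both the maximum of $x'$ and the minimum of $y'$ strictly increase.
\end{enumerate}
For large $n$, the pair $(M_n-x',\,m_n+y')$ is then a twin by (S2), consists of confusable pairs by (S1), and is an $N$-staircase by (S3). This will be the contradiction.

Call $j\in\N$ \emph{firm} if there is no $\equiv$-twin $(u,v)$ such that $u_0=v_0$, the walk $u$ visits $j$, and $v>j$ throughout.

\parhead{Claim 1.}
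\emph{Let $j$ be firm and $y_\tau=j$. Let $t$ be the first time at which $x$ exceeds $\max x[0,\tau]$. Then $y\le j+\kappa(j)$ on $[\tau,t]$.}

\smallskip
Choose $s\le\tau$ with $x_s=\max x[0,\tau]$. Then $x_{t-1}=x_s$, and $x\le x_s$ on $[s,t-1]$. Let $b$ minimize $x$ on $[s,t-1]$. Apply Lemma~\ref{lem:climb} to $x$ read from $b$ back to $s$ and from $b$ forward to $t-1$. This gives walks of times $f,g$ with $x\circ f=x\circ g$.

The walks $f$ and $g$ can meet only at $b$. Discard everything before their last meeting. After that meeting, (L1) shows that $y\circ f$ and $y\circ g$ are always equivalent and never equal. Sorting them gives an $\equiv$-fork from $(y_b,y_b)$ whose hull contains every value of $y[s,t-1]$, and in particular $j$.

If $y_b>j$, stop this fork when its lower walk first reaches $j$. The upper walk has stayed above $j$, which contradicts firmness. So $y_b\le j$, and (L3) gives $y<j+\kappa(j)$ on $[s,t-1]$. The claim follows.

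\parhead{Case 1: infinitely many numbers are firm.}
Choose firm numbers $j_0<\dots<j_N$ with $j_{i+1}>j_i+\kappa(j_i)$. Choose $\tau_N$ with $y_{\tau_N}=j_N$. For $i<N$, let $\tau_i$ be the last time before $\tau_N$ at which $y=j_i$. These times increase, and the minimum of $y$ on $[\tau_i,\tau_{i+1}]$ is $j_i$. By Claim~1, the walk $x$ exceeds $\max x[0,\tau_i]$ before time $\tau_{i+1}$. So the restrictions of $x$ and $y$ to $[\tau_0,\tau_N]$ satisfy (S1)--(S3).

\parhead{Case 2: finitely many numbers are firm.}
Let $j$ be the least natural number above all firm ones. Thus no number from $j$ onwards is firm, and either $j=0$ or $j-1$ is firm.

\parhead{Claim 2.}
\emph{For every large enough $H$ there are times $t_0\le T$ with $y_{t_0}=j$ and $y_T=H$, such that $y\ge j$ and $x\ge x_{t_0}$ on $[t_0,T]$.}

\smallskip
Choose $T$ with $y_T=H$. If $j=0$, take $t_0=0$. Otherwise assume $H>j-1+\kappa(j-1)$, let $\tau$ be the last time before $T$ at which $y=j-1$, and put $t_0=\tau+1$. The conditions on $y$ hold.

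Suppose that $x_t=x_\tau$ for some $t\in(\tau,T]$, and take the first such $t$. Choose $b\in(\tau,t]$ with $|x_b-x_\tau|$ maximal. Apply Lemma~\ref{lem:climb} to $x$ read from $b$ back to $\tau$ and from $b$ forward to $t$. By (L1), the resulting pair $(y\circ f,y\circ g)$ is an $\equiv$-twin starting on the diagonal. Its first walk reaches $j-1$, and its second stays at least $j$. This contradicts the firmness of $j-1$.

So $x$ stays strictly on one side of $x_\tau$ during $(\tau,T]$. By Claim~1, it exceeds $x_\tau$ at some time in this interval. Hence $x\ge x_\tau+1=x_{t_0}$ on $[t_0,T]$, as claimed.

\parhead{Claim 3.}
\emph{For every $B\ge j$ there is an $\equiv$-twin $(u,v)$ with $u_0=v_0$ such that $u$ ends at $j$, and $u\ge j$ and $v\ge B$ throughout.}

\smallskip
For $B=j$, take the single pair $(j,j)$. Let $(u,v)$ work for $B$. If it does not already work for $B+1$, then $\min v=B$. Extend the twin by retracing it to a time at which $v=B$.

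Since $B$ is not firm, there is an $\equiv$-twin $(v',w)$ from the diagonal in which $v'$ visits $B$ and $w>B$ throughout. Stop it at the first such visit. Prefix both twins with descents along the diagonal from a common height $H$ above all their values. Now $v$ and $v'$ both cross $[B,H]$ downwards, so Lemma~\ref{lem:climb} gives $f,g$ with $v\circ f=v'\circ g$. The $\equiv$-twin $(u\circ f,w\circ g)$, stopped when its first walk visits $j$, works for $B+1$. This proves the claim.

\medskip
We now assemble the staircase. Let $\delta^0$ be the single pair $(j,j)$. Take $\equiv$-twins $\delta^1,\dots,\delta^N$ from Claim~3 so that the minima $\nu_i$ of the second walks of the $\delta^i$ satisfy $\nu_0<\dots<\nu_N$. Choose $H_1<\dots<H_N$ above all values in these twins, large enough for Claim~2, and with
\begin{equation}\label{eq:gap}
H_{i+1}-j+1>\lambda(\lambda(H_i-j+1)).
\end{equation}
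Apply Claim~2 with $H=H_N$, and let $t_i$ be the first time after $t_0$ at which $y=H_i$. Then $y[t_0,t_i]$ crosses $[j,H_i]$ upwards. By (L2) and~\eqref{eq:gap}, the walk $x[t_0,t_{i+1}]$ takes more values than $x[t_0,t_i]$. Both have minimum $x_{t_0}$, so $\max x[t_0,t_i]$ is strictly increasing in $i$.

For $1\le i\le N$, form an $\equiv$-twin $(u,v)$ in two halves. The first half traverses $\delta^{i-1}$ backwards and then climbs the diagonal to $(H_i,H_i)$. The second half descends the diagonal to the start of $\delta^i$ and then traverses $\delta^i$. The walk $u$ crosses $[j,H_i]$ upwards in the first half and downwards in the second. The minimum of $v$ is $\nu_{i-1}$.

Apply Lemma~\ref{lem:climb} to the first half of $u$ and $y[t_0,t_i]$, and then to the second half of $u$ and the reverse of $y[t_0,t_i]$. Concatenating the results gives $f,g$ with $u\circ f=y\circ g$, where $g$ goes from $t_0$ to $t_i$ and back. Define the $i$-th block of $(x',y')$ to be $(x\circ g,\,v\circ f)$.

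In this block, $x'$ starts and ends at $x_{t_0}$, while $y'$ goes from the last value of the second walk of $\delta^{i-1}$ to that of $\delta^i$. So consecutive blocks join. The first block starts at $(x_{t_0},j)=(x_{t_0},y_{t_0})$, which is (S1). Property (S2) holds because $v\circ f$ is pointwise equivalent to $u\circ f=y\circ g$. In block $i$, the maximum of $x'$ is $\max x[t_0,t_i]$ and the minimum of $y'$ is $\nu_{i-1}$, which gives (S3).

Both cases lead to an $N$-staircase. Hence the drift is finite. \qed

\section{Proof of Theorem~\ref{thm:mso}}\label{app:mso}

Let $d=\drift(o)$. By~\eqref{eq:easy} there is no $(d+2)$-staircase, so Lemma~\ref{lem:fork} applies. Every fork has at most $d$ corners, and hence a hull of at most $\kappa(d)$ elements. Put $\ell=\kappa(d)^2$.

\parhead{Confusability is local.}
Every confusable pair $(h,h')$ is reached from $(h,h)$ by a twin with exactly $\ell$ steps. To see this, take a fork ending in this pair, with its coordinates swapped if necessary. Prefix it with a walk along the diagonal from $(h,h)$. All pairs then lie in the square of the hull, so fewer than $\ell$ steps remain after erasing loops. Pad with stationary steps.

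\parhead{A walk that performs all tests.}
Let $\rho$ climb from $0$ to $\ell$ and then run through phases $h=\ell,\ell+1,\dots$. Phase $h$ starts at height $h$. It goes through a fixed list of all step sequences in $\{-1,0,1\}^\ell$ with sum zero, performing each one and then retracing it. It ends with one step up. The moments just before a retracing are the \emph{probes} of the phase, and $\rho$ has height $h$ at each of them.

For $h\ge\ell$, we have $e\in\alpha_o(h)$ if and only if some infinite walk $\rho'$ from $0$ satisfies $o(\rho')=o(\rho)$ and has $\rho'_t-\rho_t=e$ at a probe $t$ of phase $h$. The ``if'' direction is the definition of confusability. For the other direction, take a twin with $\ell$ steps from $(h,h)$ to $(h,h+e)$. The steps of its first walk are on the list. Let $\rho'$ follow its second walk there and back at the corresponding place, and let $\rho'$ equal $\rho$ elsewhere.

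\parhead{The reduction.}
The steps of $\rho$, the starting times of the phases, and the probes are ultimately periodic, so they are MSO-definable in $(\N,<)$. If $o(\rho')=o(\rho)$, the difference $\rho'_t-\rho_t$ stays in $[-d,d]$. It is then computed from the two step sequences by a finite automaton, and is MSO-definable from them.

Represent a position $h\ge\ell$ of $\alpha_o$ by the starting time of phase $h$. Represent a position $h<\ell$ by time $h$, with its letter written into the formula. An MSO sentence $\varphi$ about $\alpha_o$ thereby becomes an equivalent sentence $\varphi'$ over $(\N,<)$ with two kinds of second-order quantifiers. One kind ranges over all sets. The other ranges over the step sequences of the walks $\rho'$ from $0$ with $o(\rho')=o(\rho)$.

Let $\mathcal U$ be the pushdown system with one stack symbol that may take any possible step, and whose label shows the last step together with a freely chosen bit. Its executions realize every walk from $0$ with every sequence of bits. Conjoin to $\varphi'$ the MSO statement that a free step sequence $\pi_0$ is that of $\rho$. Replace first-order variables by singleton sets, and pass to prenex form. The matrix is a Boolean combination of atoms of the forms $Y\subseteq Z$ and ``$Y=\{s\}$ and $Z=\{t\}$ for some $s<t$'', which are expressible in \textsc{LTL}.

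Turn every quantifier into a path quantifier, using the bits of the path for the first kind and its steps for the second kind. Put $\opX$ before the matrix, since labels show the previous step, and put $E\,\exists\pi_0$ before the whole formula. The result is an $o$-\hltl{} sentence that holds in $\mathcal U$ if and only if $\alpha_o\models\varphi$. \qed

\end{document}
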